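\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Db}{\mathrm{D}^b_{\mathrm{fg}}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

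\title[Generating the derived category via the diagonal]{GL-equivariant modules in positive characteristic: generating the derived category via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S=k[x_1,x_2,\ldots]$, where $k$ is an infinite field of characteristic $p>0$. Ganapathy proved that the bounded derived category of finitely generated $\GL$-equivariant $S$-modules is generated by the tensor products of irreducible representations with $S$ and with its quotients by Frobenius powers of the maximal ideal. That proof passes through an embedding theorem, the structure of the generic category, and a shift theorem.

We give a short proof that needs none of these. It is one double induction, based on the observation that the diagonal map $U\to U\oplus U$ converts any nonzero relation into relations that eliminate the generators of top degree. Noetherianity and the shift theorem follow as corollaries.
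\end{abstract}

\maketitle

\section{Introduction}

A $\GL$-algebra is a commutative algebra in the category of polynomial representations of the infinite general linear group $\GL$. The first example is the polynomial ring $S=k[x_1,x_2,\ldots]$. Its equivariant modules were described by Sam--Snowden \cite{SS} in characteristic zero, and by Ganapathy \cite{Gan2} when $k$ is an infinite field of characteristic $p>0$. We work in the latter setting, and give an elementary proof of the main theorem of \cite{Gan2}.

\subsection{\texorpdfstring{$\GL$}{GL}-equivariant \texorpdfstring{$S$}{S}-modules}
All modules below are equivariant, and are polynomial as representations of $\GL$. Finite generation means generation by finitely many $\GL$-orbits. Write $\fm=(x_1,x_2,\ldots)$ and $\fm^{[q]}=(x_1^q,x_2^q,\ldots)$ for $q$ a power of $p$, and let $L_\lambda$ be the irreducible representation of highest weight $\lambda$. The following is \cite[Theorem~B]{Gan2}.

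\begin{mainthm}[Generators]\label{thm:gens}
The bounded derived category $\Db(\Mod_S)$ of finitely generated $S$-modules has no proper triangulated subcategory that contains $S\otimes L_\lambda$ and $S/\fm^{[p^e]}\otimes L_\lambda$ for all partitions $\lambda$ and all $e\ge 0$.
\end{mainthm}

Triangulated subcategories are full and closed under isomorphism, but are not assumed to be closed under direct summands.

We prove the theorem at the level of modules, and for all the quotients $S/\fm^{[q]}$ at once. From now on, $q$ and $s$ belong to the well-ordered set $\{1<p<p^2<\cdots<\infty\}$, and $\fm^{[\infty]}=0$. A class of modules has the \emph{two-out-of-three property} if it contains the third term of any short exact sequence of which it contains two terms. Let $\cC_q$ be the smallest class of $S/\fm^{[q]}$-modules that has this property and contains $S/\fm^{[s]}\otimes L_\lambda$ for all $s\le q$ and all $\lambda$. Note that $\cC_s\subset\cC_q$ for $s\le q$.

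\begin{mainthm}[D\'evissage]\label{thm:dev}
For every $q$, the class $\cC_q$ consists exactly of the finitely generated $S/\fm^{[q]}$-modules.
\end{mainthm}

\subsection{Resolutions and shifts}
Two further results, \cite[Theorems~C and~E]{Gan2}, follow from Theorem~\ref{thm:dev} by checking them on the generators.

\begin{mainthm}[Betti tables]\label{thm:betti}
Let $M$ be a finitely generated $S$-module. The pairs $(i,j)$ for which $\Tor_i^S(M,k)$ is nonzero in degree $j$ lie on finitely many lines of the form $j=p^ei+c$.
\end{mainthm}

\begin{mainthm}[Shift theorem]\label{thm:shift}
Let $1<q<\infty$, and let $M$ be a finitely generated $S/\fm^{[q]}$-module. Then $\Sigma_{q/p}^l(M)$ is flat over $S/\fm^{[q]}$ for all $l\gg0$.
\end{mainthm}

Here $\Sigma_{q/p}$ is Ganapathy's Hasse--Schur derivative, which we recall in Section~\ref{ss:hasse}.

\subsection{Strategy and technical results}
Put $A=S/\fm^{[q]}$. Any finitely generated $A$-module is filtered by modules of the form $M=(A\otimes L)/K$ with $L$ irreducible. If $K=0$, then $M$ is one of our generators. Otherwise we adjoin new variables $y_1,\ldots,y_n$, and let $\Sigma_\alpha M$ be the part of the enlarged module that has weight $\alpha$ in these variables. Multiplication by $y^\alpha$ gives an exact sequence
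\[
0\to T\to M\to \Sigma_\alpha M\to C\to 0 .
\]
Our one technical result, Proposition~\ref{prop:key}, provides a monomial $y^\alpha$, nonzero in $A$, for which $\Sigma_\alpha M$ is generated in degrees below that of $L$. To find it, we substitute $y_i+x_i$ for $x_i$ in any nonzero element of $K$. Induction on the degree then handles $\Sigma_\alpha M$ and $C$. The module $T$ is killed by a nonzero ideal of $A$, so induction on $q$ handles $T$.

The only inputs are the dictionary between polynomial representations and functors, Nakayama's lemma, and the Koszul complex. We do not even assume that $S$ is equivariantly noetherian.

\subsection{Relation to other work}

\subsubsection{Ganapathy's proof}
To our knowledge, the only previous proof of Theorem~\ref{thm:gens} is that of \cite{Gan2}. The papers \cite{GanR,GanA} build on the results there, and \cite{Gan3} adapts the method to the divided power algebra. That proof has two halves. For $q=\infty$, it establishes an embedding theorem, using Steinberg's tensor product theorem and a vanishing theorem of Friedlander--Suslin, and then constructs finite injective resolutions in the generic category. For $q<\infty$, it establishes Theorem~\ref{thm:shift} first, using distribution algebras and the growth of resolutions over complete intersections. Proposition~\ref{prop:key} takes the place of both halves. We do not reprove the embedding theorem or the description of the generic category, which have their own interest but are not needed here.

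We take from \cite{Gan2} the Hasse--Schur derivatives and the idea of mapping a module to its derivative by multiplying by a new variable. Lemmas~\ref{lem:ideal} and~\ref{lem:kernel} and formula \eqref{eq:leibniz} are variants of elementary statements in that paper, and the deduction of Theorem~\ref{thm:betti} is Ganapathy's. We prove all of these directly.

\subsubsection{Eliminating generators}
The principle that a relation eliminates generators of top degree after a shift is due to Draisma \cite{Dra}. Snowden \cite[Proposition~3.1]{Sno} proved a version for modules over integral $\GL$-algebras in characteristic zero, which \cite[Section~4]{Gan2} extends to characteristic $p$. This is the closest precedent for Proposition~\ref{prop:key}. Those arguments find special weight vectors and then invert an element of the algebra, which is not useful in the non-reduced ring $S/\fm^{[q]}$. We pass to a weight space instead of localizing, and we replace the special weight vectors by the sum--diagonal adjunction, a standard device in functor cohomology \cite{FS,FFSS}.

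\subsubsection{FI-modules}
Induction using the kernel and cokernel of a map to a shift is familiar from the theory of FI-modules \cite{CEFN,Nag,LY,GaLi}. Obtaining noetherianity from the finiteness of $\Tor$ is in the spirit of Li \cite{Li}. In \cite{Gan2}, noetherianity of $S$ is instead deduced from a theorem of Cohen \cite{Coh}.

\subsection{Notation}
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$\bV$] the standard representation of $\GL$, with basis $x_1,x_2,\ldots$, so that $S=\Sym(\bV)$
\item[$\bV^{(e)}$] the span of $x_1^{p^e},x_2^{p^e},\ldots$, a finite length subrepresentation of $S$
\item[$A$] the algebra $S/\fm^{[q]}$, where $q=\infty$ is allowed
\item[$F\{V\}$] the value on $V$ of the functor attached to a representation $F$
\item[$y^\alpha$, $|\alpha|$] the monomial $y_1^{\alpha_1}\cdots y_n^{\alpha_n}$ and its degree, for $\alpha\in\bN^n$
\end{description}

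\section{Preliminaries}

\subsection{Polynomial functors}
We use the following standard facts; see \cite[Sections~2--3]{FS} and \cite{Gre}. Since $k$ is infinite, polynomial representations of $\GL$ are equivalent to direct sums of strict polynomial functors on finite-dimensional vector spaces, compatibly with tensor products. The representation attached to a functor $F$ is $\bigcup_n F\{k^n\}$. In particular, a subrepresentation is a subfunctor, so it is preserved by all linear substitutions, invertible or not.

Every polynomial representation is graded by degree, and is the union of its finite length subrepresentations. It has finite length if and only if it lives in finitely many degrees and its values are finite-dimensional. Thus tensor products preserve finite length.

\subsection{Modules}
An $A$-module $M$ amounts to an $A\{V\}$-module structure on each $M\{V\}$, natural in $V$. It is finitely generated if and only if it is generated by a finite length subrepresentation. By the graded Nakayama lemma, this holds if and only if $M/\fm M$ has finite length.

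We write $\Tor_i^S(M,k)$ for the usual $\Tor$ group with its natural action of $\GL$. It is a polynomial representation, and can be computed from any resolution of $M$ by modules of the form $S\otimes W$.

\subsection{Hasse--Schur derivatives}\label{ss:hasse}
Let $U$ be a vector space with basis $y_1,\ldots,y_n$, and let $F$ be a polynomial representation. Decompose $F\{U\oplus V\}$ into weight spaces for the diagonal torus of $\GL(U)$:
\[
F\{U\oplus V\}=\bigoplus_{\alpha\in\bN^n}(\Sigma_\alpha F)\{V\}.
\]
This defines exact functors $\Sigma_\alpha$, and they preserve finite length. For $n=1$ they are the Hasse--Schur derivatives of \cite{Gan2}, and in general $\Sigma_\alpha=\Sigma_{\alpha_1}\cdots\Sigma_{\alpha_n}$. If $F$ is homogeneous of degree $d$, then $\Sigma_\alpha F$ is homogeneous of degree $d-|\alpha|$, and it vanishes if $|\alpha|>d$. The endomorphism $0_U\oplus 1_V$ acts as the identity in weight $0$ and as zero in all other weights. Hence $\Sigma_0F=F$, and the projection $U\oplus V\to V$ kills $\Sigma_\alpha F$ for $\alpha\ne0$.

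If $M$ is an $A$-module, then so is $\Sigma_\alpha M$, through the inclusions $A\{V\}\subset A\{U\oplus V\}$. There is a map of $A$-modules
\[
i_\alpha\colon M\to\Sigma_\alpha M,\qquad m\mapsto y^\alpha m .
\]

Finally, we have $A\{U\oplus V\}=A\{U\}\otimes A\{V\}$, and $A\{U\}$ has a basis consisting of the monomials with all exponents less than $q$. So for any representation $W$, taking weight spaces gives a decomposition of $A$-modules
\begin{equation}\label{eq:leibniz}
\Sigma_\alpha(A\otimes W)=\bigoplus_{0\le\beta\le\alpha}y^{\alpha-\beta}A\otimes\Sigma_\beta W ,
\end{equation}
where the order on weights is componentwise. The factor $y^{\alpha-\beta}A$ is a copy of $A$ if all entries of $\alpha-\beta$ are less than $q$, and is zero otherwise.

\section{Basic Results about \texorpdfstring{$S$}{S}-modules}

\subsection{Ideals and torsion}

\begin{lemma}\label{lem:ideal}
Let $q>1$, and let $\fa\subset S$ be a $\GL$-stable ideal containing a monomial with all exponents less than $q$. Then $(\fm^{[s]})^N\subset\fa$ for some $s<q$ and some $N$.
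\end{lemma}

\begin{proof}
Among such monomials of a fixed degree, choose one involving as many variables as possible, say $x_1^{a_1}\cdots x_N^{a_N}$ with all $a_i>0$. Suppose that some $a_i$ is not a power of $p$. Then $\binom{a_i}{b}\ne0$ in $k$ for some $0<b<a_i$. Substitute $x_i+x_{N+1}$ for $x_i$. Since $\fa$ is torus-stable, it is spanned by monomials, so we obtain a monomial of the same kind in $N+1$ variables. This is a contradiction.

Thus every $a_i$ is a power of $p$ less than $q$, and so $(x_1\cdots x_N)^s\in\fa$ for some $s<q$. Substituting arbitrary variables for $x_1,\ldots,x_N$ gives all the generators of $(\fm^{[s]})^N$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $q>1$, let $M$ be an $A$-module, and suppose that $y^\alpha\neq0$ in $A\{U\}$. Then the kernel $T$ of $i_\alpha\colon M\to\Sigma_\alpha M$ is killed by $(\fm^{[s]})^N$ for some $s<q$ and some $N$.
\end{lemma}

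\begin{proof}
Let $m\in T\{V\}$, where $V$ is spanned by $x_1,\ldots,x_r$ and $r\ge n$. Then $y^\alpha m=0$ in $M\{U\oplus V\}$. Applying the map $U\oplus V\to V$ that fixes $V$ and sends $y_i$ to $x_i$, we get $x^\alpha m=0$. So Lemma~\ref{lem:ideal} applies to the annihilator of $T$ in $S$.
\end{proof}

\subsection{Finiteness of \texorpdfstring{$\Tor$}{Tor}}

\begin{lemma}\label{lem:tor}
If $M\in\cC_q$, then $\Tor_i^S(M,k)$ has finite length for every $i$. In particular, $M$ is finitely generated.
\end{lemma}

\begin{proof}
By the long exact sequence, the modules whose $\Tor$ groups all have finite length form a class with the two-out-of-three property. This class contains $S\otimes L_\lambda$, which is free over $S$. The Koszul complex on the regular sequence $x_1^{p^e},x_2^{p^e},\ldots$ gives
\begin{equation}\label{eq:koszul}
\Tor_i^S(S/\fm^{[p^e]}\otimes L_\lambda,k)=\lw^i(\bV^{(e)})\otimes L_\lambda ,
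\end{equation}
so the class contains the other generators as well.
\end{proof}

\section{Lowering the Degree}

\begin{proposition}\label{prop:key}
Let $L$ be an irreducible representation of degree $d$, let $K$ be a nonzero submodule of $A\otimes L$, and put $M=(A\otimes L)/K$. There exist $U$ and a nonzero monomial $y^\alpha\in A\{U\}$ such that $\Sigma_\alpha M$ is finitely generated in degrees less than $d$.
\end{proposition}

\begin{proof}
Choose $U=k^n$ with $K\{U\}\ne0$. Applying the projection $U\oplus V\to U$ to the first tensor factor and the projection $U\oplus V\to V$ to the second defines a map
\[
\pi\colon A\{U\oplus V\}\otimes L\{U\oplus V\}\to A\{U\}\otimes L\{V\},
\]
natural in $V$. Take $V=U$, and let $\delta\colon U\to U\oplus U$ be the diagonal. Both projections are left inverse to $\delta$, so the composite
\[
(A\otimes L)\{U\}\xrightarrow{\ \delta\ }(A\otimes L)\{U\oplus U\}\xrightarrow{\ \pi\ }A\{U\}\otimes L\{U\}
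\]
is the identity. Since $\delta$ carries $K\{U\}$ into $K\{U\oplus U\}$, the map $\pi$ is nonzero on $K\{U\oplus U\}$. It is therefore nonzero on $\Sigma_\alpha K$ for some $\alpha$.

Separate the term $\beta=0$ in \eqref{eq:leibniz}, writing
\[
\Sigma_\alpha(A\otimes L)=(y^\alpha A\otimes L)\oplus P .
\]
The module $P$ is finitely generated in degrees less than $d$, because $\Sigma_\beta L$ has finite length and degree $d-|\beta|$. The map $\pi$ kills $P$, and on the first summand it is the reduction $y^\alpha A\otimes L\to y^\alpha\otimes L$ modulo $\fm$. Hence $y^\alpha\ne0$, and $\pi(\Sigma_\alpha K)$ is a nonzero subrepresentation of $y^\alpha\otimes L$. As $L$ is irreducible, it is all of $y^\alpha\otimes L$.

By Nakayama's lemma, $\Sigma_\alpha K$ projects onto the first summand. Thus $\Sigma_\alpha K+P=\Sigma_\alpha(A\otimes L)$. Since $\Sigma_\alpha$ is exact, $\Sigma_\alpha M$ is a quotient of $P$.
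\end{proof}

\begin{example}
Take $A=S$, $L=\bV^{(1)}$ and $M=\fm^{[p]}$, so that $K$ contains $x_1^p\otimes x_2^p-x_2^p\otimes x_1^p$. Substitute $y_i+x_i$ for $x_i$ and take the component of weight $\alpha=(p,0)$. The result is the relation $y_1^p\otimes x_2^p-x_2^p\otimes y_1^p$ in $\Sigma_\alpha K$. It expresses the generator $y_1^p\otimes x_2^p$, of degree $p$, in terms of the generator $1\otimes y_1^p$, of degree $0$. Here $\Sigma_\alpha M\cong S$, and $i_\alpha$ is the inclusion $\fm^{[p]}\subset S$.
\end{example}

\section{Proofs of the Main Theorems}

\subsection{Generators}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Members of $\cC_q$ are finitely generated by Lemma~\ref{lem:tor}. Conversely, let $M$ be an $A$-module generated by a finite length subrepresentation $W$ living in degrees at most $d$. We show that $M\in\cC_q$ by induction on $q$, and for fixed $q$ by induction on $d$. If $q=1$, then $M$ has finite length, and if $d<0$, then $M=0$. The claim is clear in both cases, so assume that $q>1$ and $d\ge0$.

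A composition series of $W$ induces a finite filtration of $M$ whose graded pieces have the form $(A\otimes L)/K$, with $L$ irreducible of degree at most $d$. We may therefore assume that $M$ has this form. If $K=0$, then $M\in\cC_q$ by definition. Otherwise, choose $\alpha$ as in Proposition~\ref{prop:key}, and let $T$, $I$ and $C$ be the kernel, image and cokernel of $i_\alpha$:
\[
0\to T\to M\to I\to0,\qquad 0\to I\to\Sigma_\alpha M\to C\to0 .
\]
Both $\Sigma_\alpha M$ and its quotient $C$ are finitely generated in degrees less than $d$, so they lie in $\cC_q$ by induction on $d$. Hence $I\in\cC_q$, and it remains to show that $T\in\cC_q$.

Lemma~\ref{lem:tor}, applied to $I$, and the exact sequence
\[
\Tor_1^S(I,k)\to T/\fm T\to M/\fm M
\]
show that $T$ is finitely generated. By Lemma~\ref{lem:kernel}, it is killed by a power of $\fb=\fm^{[s]}$ for some $s=p^e<q$. Each $\fb^jT/\fb^{j+1}T$ is an $S/\fm^{[s]}$-module, and is finitely generated because it is a quotient of $(\bV^{(e)})^{\otimes j}\otimes T$. By induction on $q$, it lies in $\cC_s\subset\cC_q$. Therefore $T\in\cC_q$.
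\end{proof}

\begin{corollary}\label{cor:noeth}
Every submodule $N$ of a finitely generated $S$-module $M$ is finitely generated.
\end{corollary}

\begin{proof}
Both $M$ and $M/N$ lie in $\cC_\infty$, so $N$ does too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gens}]
By Corollary~\ref{cor:noeth}, the finitely generated modules form an abelian category. Let $\cT\subset\Db(\Mod_S)$ be a triangulated subcategory containing the listed modules. Short exact sequences give distinguished triangles, so the modules in $\cT$ form a class with the two-out-of-three property. By Theorem~\ref{thm:dev}, this class contains every finitely generated module. The truncation triangles build any object of $\Db(\Mod_S)$ from shifts of its finitely many nonzero cohomology modules, so $\cT=\Db(\Mod_S)$.
\end{proof}

For finite $q$, the same argument shows that $\Db(\Mod_{S/\fm^{[q]}})$ is generated by the modules $S/\fm^{[s]}\otimes L_\lambda$ with $s\le q$, as in \cite[Section~6]{Gan2}.

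\subsection{Resolutions and shifts}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
The modules satisfying the conclusion form a class with the two-out-of-three property, since the connecting maps for $\Tor$ only translate lines. The module $S\otimes L_\lambda$ contributes the single point $(0,|\lambda|)$. By \eqref{eq:koszul}, the module $S/\fm^{[p^e]}\otimes L_\lambda$ contributes the line $j=p^ei+|\lambda|$. Now apply Theorem~\ref{thm:dev}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
We have $\Sigma^l_{q/p}=\Sigma_\alpha$ for $\alpha=(q/p,\ldots,q/p)\in\bN^l$. Consider the class of $A$-modules $M$ with the following property: for all $l\gg0$, the module $(\Sigma_{q/p}^lM)\{V\}$ is free over $A\{V\}$ for every $V$. The rings $A\{V\}$ are artinian, local and self-injective, so their free modules have the two-out-of-three property. As $\Sigma_{q/p}$ is exact, our class has it too.

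The class contains $A\otimes L_\lambda$ by \eqref{eq:leibniz}. For $s\le q/p$, apply \eqref{eq:leibniz} to the algebra $S/\fm^{[s]}$. A nonzero summand must have $\beta_i\ge1$ for all $i$, so $\Sigma_{q/p}^l(S/\fm^{[s]}\otimes L_\lambda)=0$ for $l>|\lambda|$. By Theorem~\ref{thm:dev}, the class contains every finitely generated $A$-module. Finally, a module all of whose values are free is flat, because tensor products and exactness are computed value by value.
\end{proof}

\begin{thebibliography}{CEFN}

\bibitem[CEFN]{CEFN}
T.~Church, J.~S.~Ellenberg, B.~Farb and R.~Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. \textbf{18} (2014), 2951--2984.

\bibitem[Coh]{Coh}
D.~E.~Cohen, \emph{On the laws of a metabelian variety}, J. Algebra \textbf{5} (1967), 267--273.

\bibitem[Dra]{Dra}
J.~Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. \textbf{32} (2019), 691--707.

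\bibitem[FFSS]{FFSS}
V.~Franjou, E.~M.~Friedlander, A.~Scorichenko and A.~Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. \textbf{150} (1999), 663--728.

\bibitem[FS]{FS}
E.~M.~Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem[GaLi]{GaLi}
W.~L.~Gan and L.~Li, \emph{An inductive machinery for representations of categories with shift functors}, arXiv:1610.09081.

\bibitem[Gan24a]{Gan2}
K.~Ganapathy, \emph{GL-algebras in positive characteristic II: the polynomial ring}, arXiv:2407.13604.

\bibitem[Gan24b]{GanR}
K.~Ganapathy, \emph{Resolutions of symmetric ideals via stratifications of derived categories}, arXiv:2407.16071.

\bibitem[Gan26a]{Gan3}
K.~Ganapathy, \emph{GL-algebras in positive characteristic III: the divided power algebra}, arXiv:2608.00982.

\bibitem[Gan26b]{GanA}
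K.~Ganapathy, \emph{Axiomatics for generic categories in positive characteristic}, arXiv:2609.00302.

\bibitem[Gre]{Gre}
J.~A.~Green, \emph{Polynomial representations of $\mathrm{GL}_n$}, Lecture Notes in Math. \textbf{830}, Springer, 1980.

\bibitem[Li]{Li}
L.~Li, \emph{Two homological proofs of the Noetherianity of $FI_G$}, arXiv:1603.04552.

\bibitem[LY]{LY}
L.~Li and N.~Yu, \emph{Filtrations and homological degrees of FI-modules}, J. Algebra \textbf{472} (2017), 369--398.

\bibitem[Nag]{Nag}
R.~Nagpal, \emph{FI-modules and the cohomology of modular $S_n$-representations}, arXiv:1505.04294.

\bibitem[SS]{SS}
S.~V~Sam and A.~Snowden, \emph{GL-equivariant modules over polynomial rings in infinitely many variables}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1097--1158.

\bibitem[Sno]{Sno}
A.~Snowden, \emph{Stable representation theory: beyond the classical groups}, arXiv:2109.11702.

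\end{thebibliography}

\end{document}
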